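\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newtheorem{theo}{Theorem}
\newtheorem*{defi}{Definition}

\begin{document}
\title{Fractional superadditivity of volume by sliding one summand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe and Madiman proved that volume is fractionally superadditive under Minkowski addition of compact sets in $\R^d$. We give a two-paragraph proof, which treats all dimensions and all real weights at once. The summands are moved across a hyperplane one at a time, and the difference between the two sides of the inequality, measured beyond the hyperplane, never decreases. We also show that this argument yields every linear inequality that holds between volumes of subset sums, and so determines the closed convex hull of the Lyusternik region.
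\end{abstract}

\section{Introduction}
\label{sec:intro}

The Brunn-Minkowski-Lyusternik inequality says that $A\mapsto |A|^{1/d}$ is superadditive under Minkowski addition of nonempty compact subsets of $\R^d$, where $|\cdot|$ is Lebesgue measure. On the line it reads
\[
|A+B|\ge |A|+|B|,
\]
and its classical proof (see, e.g., \cite{Gar02}) takes one sentence: translate the sets so that $\max A=0=\min B$, and observe that $A+B$ contains $A\cup B$.

For three or more summands, one would like to compare the full sum with subset sums that overlap. Bobkov, Madiman and Wang \cite{BMW11} conjectured that $|\cdot|^{1/d}$ is fractionally superadditive, and proved this for convex sets. For general compact sets the conjecture was disproved for $d\ge 12$ in \cite{FMMZ16} and for $d\ge 7$ in \cite{FLZ22}. Barthe and Madiman \cite{BM} showed that it becomes true in every dimension once the exponent $1/d$ is dropped, which settles the conjecture on the line.

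Their theorem has predecessors in additive combinatorics. Gyarmati, Matolcsi and Ruzsa \cite{GMR10} compared a sum of finite sets of integers with the sums that omit one summand, and their method was carried over to volumes in \cite{FMMZ16,FMMZ18}. Balister and Bollob\'as \cite{BB12} extended the result of \cite{GMR10} to arbitrary uniform covers, still for finite sets. Theirs is the shortest earlier argument that we know for general covers, and the closest to ours. All these proofs cut the smaller sums into pieces and pack translates of the pieces into several copies of the full sum.

Our purpose is to prove the theorem of Barthe and Madiman with little more effort than the classical inequality above. We translate whole summands, and follow a single quantity that is monotone under these translations.

Section~\ref{sec:main} contains the definitions and statements. Section~\ref{sec:pf} gives the new proof and compares it with the earlier ones. Section~\ref{sec:other}, which is not needed for that proof, applies the same idea to general linear inequalities and to the integers. Section~\ref{sec:rmks} closes with some remarks.

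\section{Main Results}
\label{sec:main}

Fix integers $d,M\ge1$ and put $[M]=\{1,\dots,M\}$. Given sets $A_1,\dots,A_M\subset\R^d$ and $S\subset[M]$, we write
\[
A_S=\sum_{i\in S}A_i,\qquad A_\emptyset=\{0\}.
\]
A \emph{fractional partition} $(\G,\beta)$ of $[M]$ consists of a family $\G$ of subsets of $[M]$ and real weights $\beta_S\ge0$, $S\in\G$, such that
\begin{equation}\label{eq:fp}
\sum_{S\in\G:\ i\in S}\beta_S=1\qquad\text{for every } i\in[M].
\end{equation}
The statement to be reproved is the following \cite[Theorem 2]{BM}.

\begin{theo}[Barthe and Madiman]\label{thm:FSA}
Let $A_1,\dots,A_M\subset\R^d$ be nonempty compact sets, and let $(\G,\beta)$ be a fractional partition of $[M]$. Then
\begin{equation}\label{eq:FSA}
|A_{[M]}|\ge\sum_{S\in\G}\beta_S\,|A_S|.
\end{equation}
If $d=1$ and $A_S$ is an interval whenever $\beta_S>0$, then equality holds.
\end{theo}

The proof, in Section~\ref{sec:pf}, uses only the most basic properties of Lebesgue measure. It applies to more inequalities than \eqref{eq:FSA}, and one can say exactly which.

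\begin{defi}
A family $\U$ of subsets of $[M]$ is \emph{rooted at} $i\in[M]$ if all its members contain $i$, and if $S\in\U$ and $S\subset T\subset[M]$ imply $T\in\U$. It is \emph{rooted} if it is rooted at some $i$.
\end{defi}

\begin{theo}\label{thm:linear}
For real numbers $(c_S)_{S\subset[M]}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sum_S c_S\,|A_S|\ge0$ for all nonempty compact sets $A_1,\dots,A_M\subset\R^d$;
\item[(b)] $\sum_{S\in\U}c_S\ge0$ for every rooted family $\U$.
\end{enumerate}
\end{theo}

The \emph{Lyusternik region} $\Lambda_d(M)$ of \cite{BM} is the set of all functions $S\mapsto|A_S|$ that arise from nonempty compact sets in $\R^d$. It is a cone, as one sees by dilating the sets. By duality of convex cones, Theorem~\ref{thm:linear} says that the closed convex hull of $\Lambda_d(M)$ is the cone generated by the indicator functions of the rooted families, whatever the dimension. The latter cone is familiar in cooperative game theory, from the work of Sprumont \cite{Spr90} and of Norde and Reijnierse \cite{NR02} on population monotonic allocation schemes. To our knowledge its connection with Minkowski sums is new.

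Borrowing an example from that theory, we obtain
\begin{equation}\label{eq:four}
|A_1+A_2+A_3|+|A_2+A_3+A_4|\ \ge\ |A_1+A_2|+|A_2+A_3|+|A_3+A_4|.
\end{equation}
Condition (b) holds here because, for each $i$, the pairs on the right that contain $i$ can be enlarged to distinct triples on the left. Inequality \eqref{eq:four} is not a formal consequence of fractional superadditivity. Indeed, write $\#$ for cardinality and consider the ``glove game''
\[
S\mapsto\min\big\{\#(S\cap\{1,3\}),\ \#(S\cap\{2,4\})\big\}.
\]
It is fractionally superadditive, being a minimum of two additive set functions, but it gives $2$ on the left of \eqref{eq:four} and $3$ on the right.

The argument also gives the known discrete counterpart of \eqref{eq:FSA}; see \cite[Section 5]{BB12} and \cite[Theorem 4]{BM}.

\begin{theo}[Balister and Bollob\'as; Barthe and Madiman]\label{thm:Z}
For nonempty finite sets $A_1,\dots,A_M\subset\Z$ and any fractional partition $(\G,\beta)$ of $[M]$,
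\[
\#A_{[M]}-1\ge\sum_{S\in\G}\beta_S\,(\#A_S-1).
\]
\end{theo}

\section{Proof of Theorem~\ref{thm:FSA}}
\label{sec:pf}

\subsection{The inequality}
\label{ss:slide}

Let $H=\{x\in\R^d: x_1>0\}$, and consider
\[
D=|A_{[M]}\cap H|-\sum_{S\in\G}\beta_S\,|A_S\cap H|.
\]
Suppose that all the summands contain the origin, so that $A_S\subset A_{[M]}$ for every $S$. Translate one summand $A_i$ by a vector $v$ with $v_1\ge0$. If $i\notin S$, then $A_S$ does not move. If $i\in S$, then $A_S$ is translated by $v$, so $|A_S\cap H|$ grows by $|A_S\cap W|$, where $W=\{x:-v_1<x_1\le0\}$ and $A_S$ denotes the sum before the move. Hence, by \eqref{eq:fp}, the change in $D$ is
\begin{equation}\label{eq:step}
\sum_{S\in\G:\ i\in S}\beta_S\,\Big(|A_{[M]}\cap W|-|A_S\cap W|\Big)\ \ge\ 0.
\end{equation}

Translating the summands does not affect \eqref{eq:FSA}. So we may start with each $A_i$ placed so that the origin is one of its points of largest first coordinate. Then no sum meets $H$, and $D=0$. Now translate the summands one after another, each so that the origin becomes one of its points of smallest first coordinate. These $M$ moves are of the kind just considered, so $D\ge0$ at the end. But then every sum lies in $\{x_1\ge0\}$, which differs from $H$ by a null set, and $D\ge 0$ is precisely \eqref{eq:FSA}. \qed

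\subsection{Equality for intervals}

Let $d=1$ and $\ell_i=\max A_i-\min A_i$, so that the convex hull of $A_S$ has length $\sum_{i\in S}\ell_i$. If $A_S$ is an interval whenever $\beta_S>0$, then by \eqref{eq:fp},
\[
\sum_{S\in\G}\beta_S\,|A_S|=\sum_{S\in\G}\beta_S\sum_{i\in S}\ell_i=\sum_{i=1}^M\ell_i\ \ge\ |A_{[M]}|.
\]
This is the reverse of \eqref{eq:FSA}, and the proof of Theorem~\ref{thm:FSA} is complete. \qed

\subsection{Comparison with earlier proofs}

The proof in \cite{BM}, which is also the one followed in \cite{Mey23}, first passes to extreme points of the polytope of fractional partitions. This reduces the problem to a list of sets covering each index exactly $q$ times. It then uses $q$ auxiliary functions on $[M]$ to build $q$ packings of the full sum, and proves a combinatorial lemma to reassemble the packed pieces into the smaller sums.

The argument of Balister and Bollob\'as \cite[Section 5]{BB12} for finite sets is shorter. They arrange a uniform $q$-cover in a $q\times M$ grid and cut each $A_S$ at the partial sums of the maxima of its summands. Each piece is moved, by its own translation, into one of $q$ copies of $A_{[M]}$. They then check that the moved pieces are disjoint and that nothing has been left out. To reach Theorem~\ref{thm:FSA} by this route, one must still replace intervals by slabs and pass from uniform covers to real weights.

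The link between their argument and ours is close. If our moves are made in the order $M,\dots,1$, then on the line the portions of $A_S$ that successively enter $H$ are, up to translation, exactly their pieces. The two proofs thus rest on the same inclusions, and the use of extreme points of the summands in both goes back to the classical proof recalled in the introduction. Our contribution is the monotone quantity $D$, which reduces the theorem to the effect of a single translation. During one move all the moving sums share the same vector and the same slab, and the weights enter only through \eqref{eq:fp} for one index. As a result, there is no decomposition to define or verify, no packing into copies of the full sum, and no reduction to rational weights.

\section{Other proofs}
\label{sec:other}

\subsection{All linear inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(b)$\Rightarrow$(a). Make the moves of Section~\ref{ss:slide}, now with $D=\sum_S c_S|A_S\cap H|$. This quantity starts at $0$ and ends at $\sum_S c_S|A_S|$. When $A_i$ moves, it changes by
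\[
\sum_{S\ni i}c_S\,|A_S\cap W|=\int_W\ \sum_{S\in\U_x}c_S\ dx,
\qquad\text{where }\ \U_x=\{S: i\in S,\ x\in A_S\}.
\]
All the summands contain the origin, so $A_S\subset A_T$ whenever $S\subset T$. Thus $\U_x$ is rooted at $i$, and the integrand is nonnegative.

(a)$\Rightarrow$(b). Let $\U$ be rooted at $i$, and suppose first that $d=1$. Choose distinct primes $p_T$, one for each subset $T$ of $[M]$ that is not in $\U$, and let $N$ be their product. For $j\in[M]$ and nonempty $S\subset[M]$, put
\[
m_j=\prod_{T\notin\U:\ j\in T}p_T,
\qquad
g_S=\gcd(m_j:j\in S)=\prod_{T\notin\U:\ S\subset T}p_T.
\]
Then $g_S=1$ if $S\in\U$, and $g_S\ge p_S$ otherwise. For a large integer $L$, define
\[
E_i=m_i\Z\cap[0,L],\qquad E_j=m_j\Z\cap[0,N)\quad(j\ne i).
\]
When $i\in S$, the sum $E_S=\sum_{j\in S}E_j$ satisfies
\[
g_S\Z\cap[MN,L]\ \subset\ E_S\ \subset\ g_S\Z\cap[0,L+MN].
\]
The second inclusion is clear. For the first, B\'ezout's identity writes any $x\in g_S\Z$ as $\sum_{j\in S}y_j$ with $y_j\in m_j\Z$. Every $m_j$ divides $N$, so by transferring multiples of $N$ to $y_i$ we may arrange that $y_j\in[0,N)$ for $j\neq i$. If $x\in[MN,L]$, this forces $y_i\in[0,L]$.

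Take $A_i=E_i+[0,1]$, and $A_j=E_j$ for $j\ne i$. If $i\notin S$, then $|A_S|=0$. If $i\in S$, then $|A_S|=\#E_S$, so $|A_S|/L\to1/g_S$ as $L\to\infty$. Therefore (a) gives $\sum_{S\ni i}c_S/g_S\ge0$. Letting all the primes tend to infinity, we obtain $\sum_{S\in\U}c_S\ge0$.

For $d>1$, use the sets $A_i\times[0,1]^{d-1}$ and $A_j\times\{0\}^{d-1}$ ($j\neq i$), whose subset sums have the same volumes as above.
\end{proof}

\subsection{The integers}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Repeat Section~\ref{ss:slide} with counting measure on $\Z$ and $H=\{1,2,\dots\}$. Again $D$ starts at $0$ and never decreases. At the end every $A_S$ has minimum $0$, so $\#(A_S\cap H)=\#A_S-1$.
\end{proof}

\section{Concluding remarks and open questions}
\label{sec:rmks}

\begin{itemize}
\item The difference between the two sides of \eqref{eq:FSA} is exactly the sum of the $M$ increments \eqref{eq:step}. Equality therefore holds if and only if they all vanish, and one is free to choose both the order of the moves and the direction of the hyperplane. A geometric description of all the equality cases is due to Meyer \cite{Mey23}.

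\item Theorem~\ref{thm:linear} describes only the closed convex hull of the Lyusternik region. The region itself obeys nonlinear constraints, such as the Brunn-Minkowski-Lyusternik inequality for $d\ge2$. We do not resolve the problem, posed in \cite{BM}, of describing it completely. As a first step, one may ask whether the closure of $\Lambda_1(M)$ is convex. If it is, Theorem~\ref{thm:linear} determines that closure.
\end{itemize}

\end{document}
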